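# A quasi-local energy-momentum that is future causal without admissibility or convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wang–Yau energy is known to be nonnegative only for admissible references, a condition that involves convexity and a solution of Jang's equation in the interior. We show that an explicit quadratic correction turns this energy into a Lorentz covariant four-vector, which is future causal with no admissibility or convexity assumption and vanishes only for domains in Minkowski space. The associated mass is defined for every untrapped sphere. It is an infimum over references, and the infimum itself converges to the ADM and Bondi masses. For the uncorrected energy, we remove both Jang conditions in axial symmetry and show that convexity cannot be dropped.

## 1. Introduction

### Setting

All objects are smooth, and Newton's constant is 1. Let $(\Omega,g,k)$ be a compact, connected, oriented three-dimensional initial data set with future unit normal $n$. We assume the dominant energy condition $\varrho\ge |j|$, where $2\varrho=R+(\operatorname{tr}k)^2-|k|^2$ and $j=\operatorname{div}k-d\operatorname{tr}k$. Let $\nu$ be the outward unit normal of $\partial\Omega$ and $h$ its mean curvature. We also assume:

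* One boundary component $\Sigma$ is a sphere and is *untrapped*: $h>|\operatorname{tr}_\Sigma k|$.
* On each other ("inner") component, either $h-\operatorname{tr}_{\partial\Omega}k\ge0$ everywhere or $h+\operatorname{tr}_{\partial\Omega}k\ge0$ everywhere. This allows apparent horizons and trapped surfaces.

Let $\sigma$ be the metric of $\Sigma$. Its mean curvature vector and the dual vector are
$$H=-h\nu+(\operatorname{tr}_\Sigma k)n,\qquad J=hn-(\operatorname{tr}_\Sigma k)\nu .$$
Write $h=|H|\cosh b$ and $\operatorname{tr}_\Sigma k=|H|\sinh b$. The normal connection form in the mean curvature gauge is $\alpha_H=db-k(\nu,\cdot)$. Define $\beta$, up to a constant, by
$$\Delta\beta=\operatorname{div}\alpha_H .$$

### Previous results

Let $X:\Sigma\to\mathbb R^{3,1}$ be an isometric embedding and $T$ a future unit timelike vector. Put $\tau=-\langle X,T\rangle$ and $w=\sqrt{1+|\nabla\tau|^2}$. Wang and Yau [WY1] define
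$$8\pi E_{WY}=\int_{\hat\Sigma}\hat k-\min_\phi\int_\Sigma\big(w|H|\cosh(\phi-\beta)+\phi\,\Delta\tau\big),\tag{1}$$
where $\hat\Sigma$ is the projection of $X(\Sigma)$ to $T^\perp$ and $\hat k$ is its mean curvature. Extending [ST, LY], they prove $E_{WY}\ge0$ when $\tau$ is *admissible*:

* **(A1)** $\sigma+d\tau^2$ has positive Gauss curvature.
* **(A2)** Jang's equation on $\Omega$ is solvable with boundary value $\tau$.
* **(A3)** A generalized mean curvature, computed from that solution, is positive.

Their mass is the infimum of $E_{WY}$ over admissible $\tau$. They ask that a quasi-local mass be nonnegative, vanish exactly in Minkowski space, and have the ADM and Bondi limits. They also seek a quasi-local energy-momentum vector.

Condition (A2) has since been relaxed to allow interior blow-up [AKY1, Ch]. The most recent version, due to Chow [Ch], includes rigidity, but in dimension three it still requires (A1) and (A3). Chow also shows that the Wang–Yau mass can vanish in a nonflat pp-wave.

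The ADM and Bondi limits are known for the energy of particular references [WY2, CWY], including the infimum over $T$ at spatial infinity [MTX]. To my knowledge they are not known for the infimum over all references. Since $E_{WY}$ is nonlinear in $T$, it is not the component of a four-vector.

Among other definitions, the null-observer energy of [AKY2] needs its own admissibility condition. The positive spinorial quantities of [DM, Z, L] are defined through solutions of spinor equations, rather than by explicit integrals of the boundary data.

### New results

A **reference** is the boundary map $X:\Sigma\to\mathbb R^{3,1}$ of a spacelike immersion of a compact connected three-manifold $\Omega_0$ with untrapped boundary $\partial\Omega_0=\Sigma$, such that the induced metric is $\sigma_0=\rho^2\sigma$ for some function $\rho>0$. Quantities of the reference carry a subscript $0$.

The main case is that of isometric references, $\rho=1$. Allowing conformal ones guarantees that references exist, by uniformization. No convexity is assumed.

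Define two vectors in $\mathbb R^{3,1}$:
$$\boxed{\;P=\frac1{8\pi}\int_\Sigma\Big(\log\frac{\rho|H_0|}{|H|}\;J_0+(\beta_0-\beta)\,H_0\Big)dA_0\;}\qquad Q=\frac1{8\pi}\int_\Sigma J_0\,dA_0 .$$
The constants in $\beta,\beta_0$ do not matter, because $H_0=\Delta_0X$. The vector $Q$ is future timelike, and $|Q|=r$ for a round sphere of radius $r$.

For an isometric reference, $P$ is the Wang–Yau energy up to a quadratic term. Put
$$F(t)=\sqrt{w^2t^2+(\Delta\tau)^2}-\Delta\tau\,\operatorname{arsinh}\frac{\Delta\tau}{wt}.$$
By [WY1, §§2–3] and the identity $-\langle J_0,T\rangle=\sqrt{w^2|H_0|^2+(\Delta\tau)^2}=|H_0|F'(|H_0|)$,
$$8\pi E_{WY}=\int_\Sigma F(|H_0|)-F(|H|)+(\alpha_H-\alpha_{H_0})(\nabla\tau),$$
$$-8\pi\langle P,T\rangle=\int_\Sigma |H_0|F'(|H_0|)\log\frac{|H_0|}{|H|}+(\alpha_H-\alpha_{H_0})(\nabla\tau).$$
The second derivative of $F$ with respect to $\log t$ lies in $(0,wt]$. Hence
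$$0\le-\langle P,T\rangle-E_{WY}\le\frac1{16\pi}\int_\Sigma w\max(|H|,|H_0|)\log^2\frac{|H|}{|H_0|}.\tag{2}$$

Let $D$ be the Dirac operator of $(\Sigma,\sigma)$ and $\chi$ the chirality operator. Let $\mu_1\le\mu_2\le\cdots$ be the positive eigenvalues, with complex multiplicity, of
$$D\varphi=\mu V\varphi,\qquad V=\tfrac12|H|e^{\beta\chi}.\tag{3}$$
They depend only on $(\sigma,|H|,\alpha_H)$.

**Theorem 1.** *We have $\mu_1\ge1$, and the following hold for every reference $X$.*

*(a) $P$ is future causal or zero. So is $P-(\log\mu_1)Q$, and*
$$|P|\ge|Q|\sqrt{\log\mu_1\,\log\mu_2}.$$

*(b) $P$ is timelike unless $\Omega$ carries a nonzero spacetime-parallel spinor, and hence a parallel null vector field.*

*(c) $P=0$ if and only if $\partial\Omega=\Sigma$ and $(g,k)$ is induced by a spacelike immersion $\Omega\to\mathbb R^{3,1}$ whose boundary map is $X$, up to an orthochronous Poincaré transformation and a dilation.*

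With $r_\Sigma=\sqrt{|\Sigma|/4\pi}$, define the mass
$$m(\Sigma)=\frac{r_\Sigma}{2}\big(1-e^{-2x(\Sigma)}\big),\qquad x(\Sigma)=\inf_X\frac{|P|}{|Q|}.$$
This normalization is modelled on Jauregui's [J].

**Theorem 2.** *The mass depends only on $(\sigma,|H|,\alpha_H)$ and has the following properties.*

*(a) $m\ge0$. It vanishes when $\Sigma$ is the whole boundary of a domain in Minkowski space. If $m=0$, then $\Omega$ carries a nonzero parallel spinor.*

*(b) If $\operatorname{div}\alpha_H=0$, then $m$ is at least the Hawking mass. On spheres of symmetry it equals the Misner–Sharp mass.*

*(c) Along coordinate spheres at spatial or null infinity, in the settings of [WY2, CWY] and bounding domains as above, $m$ converges to the ADM or Bondi mass $\sqrt{E^2-|p|^2}$.*

The parallel spinor in (a) is the pp-wave alternative found in [Ch]. It can be excluded if desired: $m^\sharp=m+r_\Sigma(\log\mu_2)^2$ has the same limits and vanishes exactly for domains immersed in Minkowski space. Thus $m^\sharp$ meets all three requirements of [WY1].

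The last two theorems concern the uncorrected energy (1).

**Theorem 3.** *Suppose that $\sigma$, $|H|$, $\operatorname{div}\alpha_H$ and $\tau$ are invariant under a nontrivial circle action on $\Sigma$. The domain $\Omega$ need not be symmetric. Then (A1) alone implies*
$$E_{WY}\ge\frac{\mu_1-1}{8\pi}\int_\Sigma w|H|\ge0 .$$

**Theorem 4.** *Let $\Omega_0\subset\mathbb R^3$ be bounded by a sphere with $h_0>0$ whose Gauss curvature is negative somewhere. Then $\Omega_0$ carries a scalar-flat metric with the same boundary metric, with $h>0$, and with $\int h>\int h_0$. Thus the Brown–York energy, which is $E_{WY}$ for $\tau=0$, is negative.*

Theorem 1 gives $\int h_0\log(h_0/h)\ge0$ for these same references. Theorem 4 therefore shows that a correction such as (2) is necessary in this generality.

I do not prove that (A1) alone implies $E_{WY}\ge0$ without symmetry; that question remains open. Also, Theorem 1 does not contain the Wang–Yau theorem, which is the stronger inequality where both apply.

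The proofs use neither Jang's equation nor an asymptotically flat extension. Section 2 uses Witten's identity [W], in the manner of the boundary eigenvalue estimates of Hijazi–Montiel [HM] and Raulot [R]. The main new step is to absorb the normal connection into the potential $V$, and then apply Stein's complex interpolation [S] between the physical and reference potentials.

## 2. The boundary Dirac problem

Let $S$ be the rank-two spinor bundle of $\Omega$, with $Z\cdot Z\cdot=-|Z|^2$. The spacetime connection and the Witten operator are
$$\hat\nabla_Z=\nabla_Z+\tfrac i2k(Z)\cdot\,,\qquad \mathcal W=\sum_l e_l\cdot\hat\nabla_{e_l}=D_\Omega-\tfrac i2\operatorname{tr}k .$$
For a spinor $\psi$, define $N=|\psi|^2$ and a vector field $Y$ by $g(Y,Z)=\langle iZ\cdot\psi,\psi\rangle$. Then $\xi_\psi=Nn+Y$ is future null or zero, and at each point every future null vector arises this way.

If $\hat\nabla\psi=0$, then $dN=-k(Y,\cdot)$ and $\nabla Y=-Nk$. In other words, $\xi_\psi$ is parallel.

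Witten's identity is
$$\int_\Omega|\hat\nabla\psi|^2-|\mathcal W\psi|^2+\tfrac12\big(\varrho N+j(Y)\big)=\int_{\partial\Omega}\langle\mathcal B\psi,\psi\rangle,\qquad \mathcal B=\sum_{a=1}^2\nu\cdot e_a\cdot\hat\nabla_{e_a}.\tag{4}$$
The restriction of $S$ to the boundary is its spinor bundle, with Clifford multiplication $c(Z)=\nu\cdot Z\cdot$ and chirality $\chi=i\nu\cdot$. Write $S^\pm$ for the eigenbundles of $\chi$. Both $D$ and $c(Z)$ anticommute with $\chi$, and $iZ\cdot=c(Z)\chi$ for tangent $Z$. The spinorial Gauss formula gives
$$\mathcal B=D+\tfrac12c\big(k(\nu)^\top\big)\chi-\tfrac12\big(h+\chi\operatorname{tr}_{\partial\Omega}k\big).\tag{5}$$

On a surface, $ic(Z)=c(*Z)\chi$, where $*$ is rotation by a right angle in the appropriate direction. Since $\Sigma$ is a sphere, $\alpha_H=d\beta+*d\gamma$ for some function $\gamma$. Put
$$U=\exp\big(\tfrac12(\beta-b)\chi+\tfrac i2\gamma\big).$$
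Then $U^*DU=D+\frac12c(d\beta-db+*d\gamma)\chi$ and $U^*c(Z)\chi U=c(Z)\chi$. Since $h+\chi\operatorname{tr}_\Sigma k=|H|e^{b\chi}$, we obtain
$$U^*\mathcal BU=D-V\quad\text{on }\Sigma.\tag{6}$$

The operator $D$ is invertible on a two-sphere. If $\varphi$ solves (3) with eigenvalue $\mu$, then $\chi\varphi$ solves it with $-\mu$. The two are therefore orthogonal for $\|\varphi\|_V^2=\int\langle V\varphi,\varphi\rangle$, so $\|\varphi_+\|_V=\|\varphi_-\|_V$. The numbers $1/\mu_l$ are the singular values of the compact operator
$$V^{1/2}D^{-1}V^{1/2}:L^2(S^-)\to L^2(S^+).\tag{7}$$
Adding a constant to $\beta$ does not change this operator.

**Lemma 5.** *We have $\mu_1\ge1$. Every solution of $D\varphi=V\varphi$ equals $U^{-1}\psi|_\Sigma$ for a $\hat\nabla$-parallel spinor $\psi$. On each inner component, $\psi$ takes values in a fixed one of $S^\pm$.*

*Proof.* On an inner component impose $\psi_+=0$ if $h-\operatorname{tr}_{\partial\Omega}k\ge0$ there, and $\psi_-=0$ otherwise. By (5), these components contribute nonpositively to the right side of (4). On $\Sigma$, prescribe $\psi_+$. These local boundary conditions are elliptic for $\mathcal W$, because $\chi$ anticommutes with $D$ [BB].

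Suppose $\mathcal W\psi=0$ and $\psi_+=0$ on $\Sigma$. The contribution of $\Sigma$ to (4) is then $-\frac12\int(h-\operatorname{tr}_\Sigma k)|\psi|^2$. So $\psi$ is parallel and vanishes on $\Sigma$, and hence $\psi=0$. The adjoint problem is the same problem with $k$ replaced by $-k$ and $S^\pm$ interchanged, so its kernel is also zero. The boundary value problem is therefore uniquely solvable.

Let $D\varphi=\mu V\varphi$ with $\mu>0$ and $\varphi\neq0$. Solve $\mathcal W\psi=0$ with $U^{-1}\psi=\varphi_++\eta$ on $\Sigma$, where $\eta$ is some section of $S^-$. Since $D\varphi_+=\mu V\varphi_-$, equations (4) and (6) give
$$\int_\Omega|\hat\nabla\psi|^2\le2\mu\operatorname{Re}\int_\Sigma\langle V\varphi_-,\eta\rangle-\|\varphi_+\|_V^2-\|\eta\|_V^2=(\mu^2-1)\|\varphi_+\|_V^2-\|\eta-\mu\varphi_-\|_V^2 .$$
Hence $\mu\ge1$. If $\mu=1$, then $\psi$ is parallel and $\eta=\varphi_-$. ∎

**Lemma 6.** *If $\mu_2=1$, then $\partial\Omega=\Sigma$ and $(g,k)$ is induced by a spacelike immersion $\Phi:\Omega\to\mathbb R^{3,1}$.*

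*Proof.* Lemma 5 gives two independent parallel spinors. They span every fibre, so they cannot both lie in one of $S^\pm$. Hence there is no inner boundary.

If $H^1(\Omega;\mathbb R)\ne0$, then $\Omega$ has a connected double cover whose boundary consists of two copies of $\Sigma$. Regard one copy as an inner component. The other still has $\mu_2=1$, which contradicts the previous paragraph. So $H^1(\Omega;\mathbb R)=0$.

The vectors $\xi_\psi$ span a parallel trivialization of $\mathbb Rn\oplus T\Omega$. The one-forms $\langle\xi_\psi,\cdot\rangle$ on $\Omega$ are closed, because $\nabla Y=-Nk$ is symmetric. They are therefore exact. The inclusion $T\Omega\subset\mathbb Rn\oplus T\Omega\cong\Omega\times\mathbb R^{3,1}$ is thus the differential of the required map $\Phi$. ∎

## 3. Proof of Theorem 1

### The reference spinors

Orient $\Omega$ and $\Omega_0$ so that they induce the same orientation on $\Sigma$. The sphere has only one spin structure, so their boundary spinor bundles are identified, and
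$$D_0(\rho^{-1/2}\varphi)=\rho^{-3/2}D\varphi .$$
We work in the metric $\sigma_0$. The physical problem (3) then has the potential
$$V_1=\rho^{-1}V=e^{-L}V_0,\qquad L=\ell+(\beta_0-\beta)\chi,\qquad\ell=\log\frac{\rho|H_0|}{|H|}.$$

The constant Weyl spinors of Minkowski space give a two-dimensional space of parallel spinors $\psi$ on $\Omega_0$. By (6), each $\varphi=U_0^{-1}\psi$ solves $D_0\varphi=V_0\varphi$. Apply Lemma 5 to $\Omega_0$. It shows that the self-adjoint operator $V_0^{1/2}D_0^{-1}V_0^{1/2}$ has norm $1$, and that its eigenspace for the eigenvalue $1$ is exactly the two-dimensional space
$$\mathcal E=\{f=V_0^{1/2}U_0^{-1}\psi\}.$$

For such $f$, the definitions of $U_0$, $J_0$ and $H_0$ give, pointwise,
$$|f|^2=\tfrac12|H_0|\langle e^{b_0\chi}\psi,\psi\rangle=-\tfrac12\langle J_0,\xi_\psi\rangle,$$
$$\langle\chi f,f\rangle=\tfrac12|H_0|\langle\chi e^{b_0\chi}\psi,\psi\rangle=-\tfrac12\langle H_0,\xi_\psi\rangle .$$
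The vector $\xi_\psi$ is constant. Writing $(\cdot,\cdot)$ for the $L^2$ product, linear in the first slot, we get
$$(f,f)=-4\pi\langle Q,\xi_\psi\rangle,\qquad(Lf,f)=-4\pi\langle P,\xi_\psi\rangle.\tag{8}$$

Let $x_1\le x_2$ be the eigenvalues of the Hermitian form $(Lf,f)$ on $\mathcal E$. By (8), they are the extreme values of $\langle P,\xi\rangle/\langle Q,\xi\rangle$ on the future null cone. If $P=(E,p)$ in the rest frame of $Q$, then
$$x_1=\frac{E-|p|}{|Q|},\qquad x_2=\frac{E+|p|}{|Q|}.\tag{9}$$

### Interpolation

Let $A_0$ be the operator (7) of the reference. For $0\le\operatorname{Re}z\le1$, put
$$A_z=e^{-zL/2}A_0e^{-zL/2}:L^2(S^-)\to L^2(S^+).$$
This family is bounded and holomorphic, and $A_1$ is the operator (7) for $V_1$.

Changing $\operatorname{Im}z$ multiplies $A_z$ on both sides by unitary operators. So its two largest singular values are $1,1$ on the line $\operatorname{Re}z=0$, and $1/\mu_1,1/\mu_2$ on the line $\operatorname{Re}z=1$.

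Choose an orthogonal basis $f^1,f^2$ of $\mathcal E$, with $(f^a,f^a)=2$, that diagonalizes $(Lf,f)$ with eigenvalues $x_1,x_2$. Since $\mathcal E\perp\chi\mathcal E$, the pairs $f^1_+,f^2_+$ and $f^1_-,f^2_-$ are each orthonormal. Moreover $A_0f^a_-=f^a_+$ and $A_0^*f^a_+=f^a_-$. The matrix $M_{ab}(z)=(A_zf^a_-,f^b_+)$ therefore satisfies
$$M(0)=I,\qquad M'_{ab}(0)=-\tfrac12(Lf^a,f^b)=-x_a\delta_{ab}.$$

The entry $|M_{11}(z)|$ is at most the largest singular value of $A_z$, and $|\det M(z)|$ is at most the product of the two largest. By the three-lines theorem,
$$|M_{11}(t)|\le\mu_1^{-t},\qquad|\det M(t)|\le(\mu_1\mu_2)^{-t}\qquad(0\le t\le1).$$
Both inequalities are equalities at $t=0$. Differentiating there gives
$$x_1\ge\log\mu_1\ge0,\qquad x_1+x_2\ge\log\mu_1+\log\mu_2.\tag{10}$$

By (9), the first inequality says that $P-(\log\mu_1)Q$, and hence $P$, is future causal or zero.

Put $l_a=\log\mu_a$. If $x_1\ge l_2$, then $x_1x_2\ge l_1l_2$. If $l_1\le x_1\le l_2$, then $x_1x_2\ge x_1(l_1+l_2-x_1)\ge l_1l_2$. Since $x_1x_2=|P|^2/|Q|^2$, this proves (a).

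If $P$ is not timelike, then $x_1=0$, so $\mu_1=1$. Lemma 5 then gives (b).

### Rigidity

Suppose $P=0$. Then $x_1=x_2=0$, so $\mu_2=1$ by (10), and Lemma 6 provides $\Phi$. It remains to identify $\Phi|_\Sigma$.

Let $f\in\mathcal E$ with $(f,f)=2$. The function $(A_zf_-,f_+)$ is bounded by $1$ on the strip. At $z=0$ it equals $1$ and has derivative zero. By Hopf's lemma it is identically $1$.

For real $s$, the unit vectors $e^{-isL/2}f_-$ and $e^{isL/2}f_+$ therefore satisfy
$$(A_0e^{-isL/2}f_-,\,e^{isL/2}f_+)=1 .$$
Since $\|A_0\|=1$, the operators $A_0$ and $A_0^*$ interchange these two vectors. This means $e^{is\chi L/2}f\in\mathcal E$. Differentiating in $s$ shows that $\chi L=\ell\chi+\beta_0-\beta$ preserves $\mathcal E$.

Evaluation at any point maps $\mathcal E$ isomorphically onto the fibre. So the eigenvalues of $\chi L$ are constant on $\Sigma$, and hence so are $\ell$ and $\beta_0-\beta$. Then $P=\ell Q$, which forces $\ell=0$. After adjusting the constant in $\beta_0$, we have $V_1=V_0$.

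The parallel spinors on $\Omega$ and on $\Omega_0$ now correspond linearly, $\psi\leftrightarrow\psi_0$, through $\varphi_0=\rho^{-1/2}\varphi$. The induced linear map $\Lambda:\xi_\psi\mapsto\xi_{\psi_0}$ preserves the future null cone. It is therefore a positive multiple of an orthochronous Lorentz transformation. Since $c_0(Z)=\rho\,c(Z)$, for $Z$ tangent to $\Sigma$ we have
$$\langle\xi_\psi,d\Phi(Z)\rangle=\langle c(Z)\chi\varphi,\varphi\rangle=\langle c_0(Z)\chi\varphi_0,\varphi_0\rangle=\langle\Lambda\xi_\psi,dX(Z)\rangle .$$
So $d\Phi=\Lambda^*dX$ on $\Sigma$, as claimed.

Conversely, if $X$ and $\Phi|_\Sigma$ are related in this way, then $\ell=0$ and $\beta_0-\beta$ is constant. Hence $P=0$. ∎

## 4. Proof of Theorem 2

Theorem 1 gives a lower bound that is independent of the reference:
$$\sqrt{\log\mu_1\log\mu_2}\le x(\Sigma)\le\frac{|P|}{|Q|}\quad\text{for every }X.\tag{11}$$

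**(a)** Nonnegativity is immediate. A Minkowski domain is its own reference, with $P=0$. If $m=0$, then (11) forces $\mu_1=1$, and Lemma 5 applies.

**(b)** If $\operatorname{div}\alpha_H=0$, we may take $\beta=0$. Then $\mu_1$ is the first Dirac eigenvalue of the metric $\frac14|H|^2\sigma$. Bär's inequality $\lambda_1^2\cdot\text{Area}\ge4\pi$ on spheres [B1] gives $\mu_1^{-2}\le\frac1{16\pi}\int|H|^2$. Since $x(\Sigma)\ge\log\mu_1$,
$$m\ge\frac{r_\Sigma}2\Big(1-\frac1{16\pi}\int_\Sigma|H|^2\Big).$$
On a sphere of symmetry, the round isometric reference has $|P|/|Q|=\log\frac{2}{r_\Sigma|H|}$. This gives the opposite inequality.

**(c)** Let $\Sigma_r$ be the coordinate spheres and $X_r$ their convex isometric embeddings into $\mathbb R^3$. We use the following facts, which come from the asymptotic assumptions and from [WY2, Theorem 3.1], [CWY, Theorem 1] and their proofs:

* $r^{-2}\sigma_r$ converges in $C^1$ to the unit round metric.
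* $|H|$ and $|H_0|$ both equal $2/r+O(r^{-2})$, and $|\alpha_H|=O(r^{-2})$.
* For each $T$, $E_{WY}(\Sigma_r,X_r,T)\to-\langle P_\infty,T\rangle$. Here $P_\infty=(E,p)$ is the ADM or Bondi energy-momentum, up to the sign convention for $p$.

Take $\beta_0=0$ and $\beta$ of mean zero. In the metric $r^{-2}\sigma_r$, the form $\alpha_H$ has size $O(r^{-1})$. The $W^{1,4}$ estimate for $\Delta\beta=\operatorname{div}\alpha_H$ gives $\|\beta\|_\infty=O(r^{-1})$. Hence $\|L\|_\infty=O(r^{-1})$.

For fixed $T$, the right side of (2) is $O(r^{-1})$. So $P\to P_\infty$. Also $Q/r\to\partial_t$. By (9),
$$rx_1\to E-|p|,\qquad rx_2\to E+|p|.$$

Let $C=V_0^{1/2}D^{-1}V_0^{1/2}$, acting on all spinors. Dirac eigenvalues are continuous under $C^1$ convergence of metrics [B2], and $rV_0\to1$ uniformly. So the third largest eigenvalue of $C$ tends to $1/2$, and the double eigenvalue $1$ is uniformly isolated. The physical operator is
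$$e^{-L/2}Ce^{-L/2}=C-\tfrac12(LC+CL)+O(r^{-2}).$$
First-order perturbation theory on $\mathcal E$ gives $1/\mu_a=1-x_a+O(r^{-2})$ for $a=1,2$.

After multiplication by $r$, both ends of (11) with $X=X_r$ therefore converge to $\sqrt{E^2-|p|^2}$. Since $r_\Sigma/r\to1$, so does $m(\Sigma_r)$. ∎

The claims about $m^\sharp$ follow from Lemma 6 and from $r(\log\mu_2)^2=O(r^{-1})$.

**Remark.** One may prefer the plain infimum of $|P|$ over isometric references with nonnegative past null second fundamental form. For these, the Gibbons–Penrose inequality, recently proved by Wan and Wang [WW], states that $|Q|\ge r_\Sigma$. The argument above then gives the same limits for this infimum.

## 5. Proof of Theorem 3

We show that $E_{WY}\ge0$ for all symmetric data with $\mu_1\ge1$. The stated bound follows by applying this to $(\sigma,\mu_1|H|,\alpha_H)$, whose first eigenvalue is $1$, and using $F'\ge w$.

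Write $\sigma=ds^2+r(s)^2d\theta^2$ for $0\le s\le s_1$. Put
$$p=\tfrac12|H|e^\beta,\qquad q=\tfrac12|H|e^{-\beta},\qquad v=\tau' .$$

### Step 1: two Riccati equations

In the frame $\partial_s,r^{-1}\partial_\theta$, take $\varphi=r^{-1/2}e^{i\kappa\theta}(u_+,u_-)$ with $\kappa=\pm\frac12$. The equation $D\varphi=V\varphi$ becomes
$$u_+'-\frac\kappa ru_+=qu_-,\qquad -u_-'-\frac\kappa ru_-=pu_+ .$$
For $\kappa=\frac12$, take the real solution that is regular at $s=0$. It has $u_+\sim s^{1/2}$ and $u_-=O(s^{3/2})$.

We claim that $u_+$ has no zero in $(0,s_1)$. Suppose $u_+(s_0)=0$, and let $\zeta$ equal $\varphi_+$ for $s\le s_0$ and zero beyond. Since $(u_+u_-)'=qu_-^2-pu_+^2$, we have
$$\int q^{-1}|D\zeta|^2=\int p|\zeta|^2 .$$
By (7), the minimum over sections of $S^+$ of the ratio of these two integrals is $\mu_1^2\ge1$. So $\zeta$ is a minimizer, and it is smooth by elliptic regularity. But $u_+'(s_0)=qu_-(s_0)\ne0$, a contradiction.

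The same argument applies to $u_-$ when $\kappa=-\frac12$. Set $y=-u_-/u_+$ for $\kappa=\frac12$ and $z=u_+/u_-$ for $\kappa=-\frac12$. These are positive solutions on all of $(0,s_1)$ of
$$\frac{y'}y+\frac1r=\frac py+qy,\qquad\frac{z'}z+\frac1r=\frac qz+pz.\tag{12}$$

Near $s=0$, both are comparable to $s$. Near $s_1$, the inequality $z'/z\ge-1/r$ gives $z\ge c(s_1-s)$. Also $(1/z)'\le-p+1/(rz)$. Integrating this up to $s_1$, with an integrating factor comparable to $s_1-s$, and using $1/z>0$, gives $1/z\ge c(s_1-s)$. The same holds for $y$. Hence
$$|\log y|+|\log z|\le C(1+|\log r|).\tag{13}$$

### Step 2: the choice of gauge

Define $\vartheta\in(0,\pi)$ and $\omega$ by $y=e^{\omega}\tan\frac\vartheta2$ and $z=e^{-\omega}\tan\frac\vartheta2$. Define $\Theta\in(0,\pi)$ by $w\cos\Theta=\cos\vartheta$. Put
$$a=w\sin\Theta=\sqrt{v^2+\sin^2\vartheta},\qquad a_\pm=\tfrac12(a\pm v).$$
Define $\lambda$ by $w\sinh\lambda=-v\cot\vartheta$, so that $w\cosh\lambda=a/\sin\vartheta$. We choose $\phi=\omega+\lambda$. Then
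$$we^{\phi}=\frac{a_-}z+a_+y,\qquad we^{-\phi}=a_-z+\frac{a_+}y .$$
Adding the two equations (12) with weights $a_+$ and $a_-$ gives
$$w|H|\cosh(\phi-\beta)=w(pe^{-\phi}+qe^\phi)=\frac{a\vartheta'}{\sin\vartheta}+v\omega'+\frac ar .$$

Differentiating the definitions of $\lambda$ and $\Theta$,
$$\lambda'=\frac{v\vartheta'}{a\sin\vartheta}-\frac{v'\cos\vartheta}{w^2a},\qquad\Theta'=\frac{\vartheta'\sin\vartheta}a+\frac{vv'\cos\vartheta}{w^2a}.$$
Thus $a\vartheta'/\sin\vartheta=\Theta'+v\lambda'$. Since $r\Delta\tau=(rv)'$, we obtain
$$r\big(w|H|\cosh(\phi-\beta)+\phi\Delta\tau\big)=w\sin\Theta-r'\Theta+(r\Theta+rv\phi)' .$$

By (13), $r\Theta+rv\phi\to0$ at both poles. The minimum in (1) is attained pointwise, so it is at most
$$2\pi\int_0^{s_1}(w\sin\Theta-r'\Theta)\,ds.\tag{14}$$

### Step 3: comparison with the reference

By (A1), $\hat\Sigma$ is the convex surface of revolution with metric $w^2ds^2+r^2d\theta^2$. Write $r'=w\cos\Theta_0$ with $\Theta_0\in[0,\pi]$. Its principal curvatures are $\Theta_0'/w$ and $\sin\Theta_0/r$. Integration by parts gives
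$$\int_{\hat\Sigma}\hat k=2\pi\int_0^{s_1}(w\sin\Theta_0-r'\Theta_0)\,ds .$$
For each $s$, the function $\Theta\mapsto w\sin\Theta-r'\Theta$ is concave on $[0,\pi]$ and has its maximum at $\Theta_0$. So (14) is at most $\int\hat k$. ∎

## 6. Proof of Theorem 4

Let $\mathrm{II}$ and $K$ be the second fundamental form and Gauss curvature of $\Sigma=\partial\Omega_0$. Put $\Pi=h_0\sigma-\mathrm{II}$.

Given a function $f$, let $\Omega_\varepsilon$ be the domain bounded by the normal graph of $\varepsilon f$. Uniformization depends smoothly on parameters [AB]. We can therefore parametrize $\partial\Omega_\varepsilon$ by maps $X_\varepsilon$ with induced metrics $\rho_\varepsilon^2\sigma$, where $X_0$ is the inclusion. Write $\dot X=f\nu+Z$ and $\dot\rho=u$ at $\varepsilon=0$, so that
$$2u\sigma=2f\,\mathrm{II}+\mathcal L_Z\sigma .$$
After composing with Möbius maps, we may assume that $Z$ is orthogonal to the conformal Killing fields. The trace-free part of this equation is elliptic in $Z$, so
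$$\|Z\|_{H^1}+\|u\|_{L^2}\le C\|f\|_{L^2}.\tag{15}$$

### The fill-in

Let $W>0$ be the harmonic function on $\Omega_\varepsilon$ with boundary value $\rho_\varepsilon^{-1/2}$. The metric $W^4g_{\rm Eucl}$ is scalar-flat and induces $\sigma$ on the boundary. Its mean curvature $h=W^{-2}(h_\varepsilon+4\partial_\nu W/W)$ is positive for small $\varepsilon$. With $dM_\varepsilon=h_\varepsilon\,dA_\varepsilon$,
$$\int_\Sigma h\,dA=I(\varepsilon)+4\int_{\Omega_\varepsilon}|\nabla W|^2,\qquad I(\varepsilon)=\int_\Sigma\rho_\varepsilon^{-1}dM_\varepsilon .$$
Since $I(0)=\int h_0$, it suffices to find $f$ with $I'(0)=0$ and $I''(0)>0$.

### The second variation

The first variation of total mean curvature is $\frac12\int\langle\Pi,\dot\sigma\rangle$ [WY1, Proposition 6.1]. For our conformal family it gives $\int d\dot M=\int(\dot\rho/\rho)\,dM$ at every $\varepsilon$. Therefore
$$I'=\int(\rho^{-1}-1)\Big(d\dot M-\frac{\dot\rho}\rho\,dM\Big).$$
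It follows that $I'(0)=0$ and $I''(0)=-\int u\,d\dot M+\int h_0u^2\,dA$.

At $\varepsilon=0$, the standard variation formulas are
$$d\dot M=\big(-\Delta f+2Kf+\operatorname{div}(h_0Z)\big)dA,\qquad\partial_\varepsilon(K\,dA)=\operatorname{div}(KZ-\Pi\nabla f)\,dA .$$
Because the variation is conformal, also $\partial_\varepsilon(K\,dA)=-\Delta u\,dA$. Hence
$$\int u\,\Delta f=\int f\,\Delta u=-\int\Pi(\nabla f,\nabla f)-\int f\operatorname{div}(KZ).$$
By (15), all the remaining terms are bounded by $C\|f\|_{L^2}^2$. So
$$I''(0)=-\int_\Sigma\Pi(\nabla f,\nabla f)+O\big(\|f\|_{L^2}^2\big).$$

The eigenvalues of $\Pi$ are the principal curvatures. Near a point where $K<0$, choose a function $t$ with $\Pi(\nabla t,\nabla t)<0$ and a nonzero cutoff $\eta$ supported there. For $f=\eta\cos(Nt)$ with $N$ large, the first term is at least $cN^2$ and the error is bounded. Thus $I''(0)>0$. ∎
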